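# Exact Tracking and Minimal Controls for 3D Low Reynolds Swimmers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a self-deforming body in a three-dimensional Stokes flow. Lohéac and Munnier proved that it can follow any trajectory approximately while its shape stays close to a prescribed stroke. They also proved that four generic elementary deformations suffice for approximate tracking, after a small modification of the shape at rest. We show that every absolutely continuous trajectory can be followed *exactly*, under the same constraint on the shape. We then show that *two* generic deformations suffice for approximate tracking, for *every* $C^1$ shape at rest; two is optimal. Finally, we prove that exact tracking by small strokes becomes generically possible with eight deformations, and not with fewer.

## 1. Introduction

### 1.1. Context

The theory of swimming without inertia starts with Taylor [18]. Purcell [14] observed that a swimmer with one degree of freedom gains nothing over a stroke, a fact known as the scallop theorem. Shapere and Wilczek [15] described the dynamics as a connection over the space of shapes. Controllability has since been proved for particular designs, such as assemblies of spheres [2] and axisymmetric deformations of a ball moving along a line [11].

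For general bodies, the closest work is that of Lohéac and Munnier [10], who adapt a method developed for perfect fluids in [4]. They prove two tracking theorems. In *synchronized swimming*, both the trajectory and the shape changes are prescribed, and both are realized up to an arbitrarily small error. In *freestyle swimming*, the shape changes are combinations of four generic deformations, and the shape at rest may have to be perturbed.

For ciliates, whose shape is fixed and whose controls are boundary velocities, generic controllability with three controls is proved by Sigalotti and Vivalda [16] and by Lohéac and Takahashi [12]. Exact tracking of the position of a planar magnetic swimmer, with free shape and orientation, is discussed in [7].

We work in the model of [10]. We remove the error on the trajectory from the first theorem. In the second, we lower four to the optimal value two and leave the shape at rest untouched. The argument of [10] propagates an explicit computation on the sphere by analyticity, so it cannot rule out exceptional shapes. Ours works directly on the given shape, with small tangential waves. That such waves propel a body is classical [3]. What we prove is that they can reproduce prescribed polynomial control systems on any $C^1$ body.

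### 1.2. Modeling

**Kinematics.** The position of the swimmer is $g=(R,\mathbf r)\in G:=\mathrm{SE}(3)$, viewed as a $4\times4$ matrix. We identify the Lie algebra $\mathfrak g$ with the pairs $(\Omega,v)\in\mathbf R^6$, and also with the rigid fields $x\mapsto\Omega\times x+v$. The velocity in the body frame is $\xi=g^{-1}\dot g\in\mathfrak g$.

**Shape changes.** Let $B$ be the unit ball and $\Sigma$ its boundary, with area measure $d\sigma$. Let $X=C^1_0(\mathbf R^3)^3$, with norm $\|\cdot\|$. The fields $\vartheta\in X$ for which $\Theta=\mathrm{Id}+\vartheta$ is a $C^1$ diffeomorphism form an open set. Its component containing $0$ is denoted by $\mathcal D$; this is $D^1_0(\mathbf R^3)$ in [10]. For $\vartheta\in\mathcal D$, the body is $\mathcal B=\Theta(B)$, its boundary is $S$, and the fluid fills $\mathcal F=\mathbf R^3\setminus\bar{\mathcal B}$.

**The flow.** For $w\in H^{1/2}(S)^3$, let $(u_w,p_w)$ be the finite-energy solution of
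$$-\Delta u+\nabla p=0,\quad \operatorname{div}u=0\ \text{ in }\mathcal F,\qquad u=w\ \text{ on }S$$
(see Appendix A). With $D(u)$ the symmetric gradient, set
$$E(w,w')=2\int_{\mathcal F}D(u_w):D(u_{w'})\,dx .$$
This is the power of the traction of $u_w$ against $w'$. The form $E$ is positive definite on $\mathfrak g$.

**Dynamics.** For $V\in X$, the balance of forces and torques defines $A_\vartheta(V)\in\mathfrak g$ by
$$E\big(\rho,\;A_\vartheta(V)+V\circ\Theta^{-1}\big)=0\qquad\text{for all }\rho\in\mathfrak g .$$
In the notation of [10], $A_\vartheta(V)=-\mathbb M^{-1}\mathbf N$. It depends only on the traces of $\vartheta$ and $V$ on $\Sigma$. The map $\vartheta\mapsto A_\vartheta\in L(X,\mathfrak g)$ is analytic ([10], or Lemma 3.1 below). A control $\vartheta\in W^{1,1}([0,T],\mathcal D)$ produces an absolutely continuous motion through
$$\dot g=g\,A_{\vartheta_t}(\partial_t\vartheta_t).\tag{1.1}$$

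**Self-propelled constraints.** As in [10], $\mathcal A$ is the set of controls satisfying
$$\int_\Sigma\Theta_t\,d\sigma=0,\qquad\int_\Sigma\Theta_t\times\partial_t\Theta_t\,d\sigma=0 .\tag{1.2}$$

### 1.3. Main results

**Theorem 1.1 (Exact Synchronized Swimming).** *Let $\bar\vartheta\in\mathcal A$. There is a finite-dimensional space $X_*\subset X$ with the following property. For every absolutely continuous $\bar g:[0,T]\to G$ and every $\varepsilon\in(0,1]$, there is $\vartheta\in\mathcal A$ such that:*

1. *the solution of (1.1) with $g(0)=\bar g(0)$ satisfies $g(t)=\bar g(t)$ for all $t$;*
2. *$\vartheta_t-\bar\vartheta_t\in X_*$ and $\|\vartheta_t-\bar\vartheta_t\|<\varepsilon$ for all $t$, with $\vartheta_0=\bar\vartheta_0$ and $\vartheta_T=\bar\vartheta_T$;*
3. *$\int_0^T\|\partial_t\vartheta_t\|\,dt\le C/\varepsilon$, where $C$ depends only on $\bar\vartheta$ and $\bar g$.*

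Absolute continuity of $\bar g$ is necessary, so the theorem covers every trajectory that could possibly be followed. Approximate tracking of continuous trajectories follows by density. The rate $1/\varepsilon$ is optimal, and the control cannot in general be taken in $W^{1,2}$ (Remarks 5.1 and 5.2).

We now fix the elementary deformations. A *shape at rest* is a $\vartheta\in\mathcal D$ with $\int_\Sigma\Theta\,d\sigma=0$. Let $\mathcal C_n(\vartheta)$ be the set of tuples $\mathcal V=(V_1,\dots,V_n)\in X^n$ such that, for all $i,j$,
$$\int_\Sigma V_i\,d\sigma=\int_\Sigma\Theta\times V_i\,d\sigma=\int_\Sigma V_i\times V_j\,d\sigma=0 .$$
Write $s\cdot\mathcal V=\sum s_iV_i$, and let $\mathcal S$ be the component of $0$ in $\{s\in\mathbf R^n:\vartheta+s\cdot\mathcal V\in\mathcal D\}$. Every absolutely continuous path $s$ in $\mathcal S$ gives a control $\vartheta+s(t)\cdot\mathcal V$ in $\mathcal A$.

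We say that $\mathcal V$ *tracks approximately* if the following holds. For every continuous $(\bar g,\bar s):[0,T]\to G\times\mathcal S$ and every $\varepsilon>0$, there is a piecewise affine path $s$ whose motion $(g,s)$ stays within $\varepsilon$ of $(\bar g,\bar s)$ and equals it at $t=0$ and $t=T$.

**Theorem 1.2 (Freestyle Swimming with Two Deformations).** *For every shape at rest $\vartheta$ and every $n\ge2$, all tuples in an open dense subset of $\mathcal C_n(\vartheta)$ track approximately. For $n=1$, none does.*

If the equality at $t=T$ is dropped, $s$ can be taken analytic, by approximating $\dot s$ by polynomials in $L^1$.

We say that $\mathcal V$ *tracks exactly about $s_0\in\mathcal S$* if the following holds. For every absolutely continuous $\bar g$ and every $\varepsilon>0$, there is an absolutely continuous path $s$ whose motion is $\bar g$, with $s(0)=s(T)=s_0$ and $|s-s_0|<\varepsilon$. Let $\mathcal T(\mathcal V)$ be the set of such $s_0$.

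**Theorem 1.3 (Exact Freestyle Swimming).** *Let $\vartheta$ be any shape at rest.*

1. *If $n\le7$, then $\mathcal T(\mathcal V)$ is nowhere dense in $\mathcal S$ for every $\mathcal V\in\mathcal C_n(\vartheta)$.*
2. *If $n\ge8$, then $\mathcal T(\mathcal V)$ contains an open dense subset of $\mathcal S$ for all $\mathcal V$ in an open dense subset of $\mathcal C_n(\vartheta)$.*
3. *Some tuples in this open dense subset also satisfy $0\in\mathcal T(\mathcal V)$.*

The proofs rest on two ideas. First, deformations of size $\delta$ concentrated near six points of $S$ produce, at order $\delta^3$, a control system that we can choose (Theorem 3.4). Second, exact tracking must deal with shapes at which the available velocities degenerate; at the unit sphere they all vanish. We leave such a shape, and return to it, by infinitely many strokes whose sizes form a geometric sequence (Lemma 4.3).

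### 1.4. Outline of the paper

Section 2 treats swimmer signatures and gives a criterion for genericity. Section 3 analyzes the effect of concentrated deformations. Section 4 solves the finite-dimensional control problems. The main results are proved in Section 5, and Section 6 concludes. The results we quote are stated in the appendices.

## 2. Swimmer Signature

Following [10], a pair $(\vartheta,\mathcal V)$ with $\mathcal V\in\mathcal C_n(\vartheta)$ is called a *swimmer signature*. (The definition in [10] adds a linear independence condition. It is open, so imposing it does not affect Theorem 1.2.) For any $\mathcal V\in X^n$, define an analytic $\mathfrak g$-valued one-form on $\mathcal S$ by
$$\alpha_{\mathcal V}=\sum_i\alpha_i(s)\,ds_i,\qquad\alpha_i(s)=A_{\vartheta+s\cdot\mathcal V}(V_i).$$
Equation (1.1) becomes
$$g^{-1}\dot g=\alpha_{\mathcal V}(s)\dot s.\tag{2.1}$$
A derivative of order $k$ of $\alpha_i$ at $s=0$ is a continuous homogeneous polynomial of degree $k+1$ in $\mathcal V$.

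We say that $\mathcal G\subset X^n$ is *of polynomial type* if it is the set where at least one member of some family of continuous homogeneous polynomials is nonzero. Given a finite set $\mathcal Y\subset C(\Sigma)$, we say that $\mathcal V$ is *$\mathcal Y$-orthogonal* if
$$\int_\Sigma\phi V_i\,d\sigma=0,\qquad\int_\Sigma V_i\times V_j\,d\sigma=0\qquad(\phi\in\mathcal Y,\ 1\le i,j\le n).$$

**Lemma 2.1.** *Let $\mathcal G$ be of polynomial type. If it contains a $\mathcal Y$-orthogonal tuple for every finite $\mathcal Y$, then $\mathcal G\cap\mathcal C_n(\vartheta)$ is open and dense in $\mathcal C_n(\vartheta)$.*

*Proof.* Openness is clear. Given $\mathcal V\in\mathcal C_n(\vartheta)$, let $\mathcal Y$ consist of $1$ and the components of $\Theta,V_1,\dots,V_n$. Take a $\mathcal Y$-orthogonal $\mathcal V'\in\mathcal G$, and a defining polynomial $P$ with $P(\mathcal V')\ne0$. Then $\mathcal V+t\mathcal V'\in\mathcal C_n(\vartheta)$ for all $t$. The polynomial $t\mapsto P(\mathcal V+t\mathcal V')$ has leading coefficient $P(\mathcal V')$, so it is nonzero for small $t\ne0$. ∎

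The next lemma adjusts the quadratic constraints.

**Lemma 2.2.** *Let $\phi_{ij}\in C^1_0(\mathbf R^3)$, $1\le i<j\le n$, be orthonormal in $L^2(\Sigma)$, and let $q_{ij}\in\mathbf R^3$. There are linear combinations $W_1,\dots,W_n$ of the $\phi_{ij}$, with vector coefficients of norm at most $\max|q_{ij}|^{1/2}$, such that $\int_\Sigma W_i\times W_j\,d\sigma=q_{ij}$ for $i<j$.*

*Proof.* Write $q_{ij}=a_{ij}\times b_{ij}$ with $|a_{ij}|=|b_{ij}|=|q_{ij}|^{1/2}$. Take $W_i=\sum_{j>i}\phi_{ij}a_{ij}+\sum_{j<i}\phi_{ji}b_{ji}$. ∎

## 3. Sensitivity Analysis of the Dynamics

Throughout this section, $\vartheta\in\mathcal D$ is fixed.

### 3.1. Localized perturbations of the shape

Fix a ball containing $\bar{\mathcal B}$ in its interior, and consider $C^1$ fields $\zeta$ vanishing outside it. For small $\zeta$, let $\mathbb A_\zeta(w)\in\mathfrak g$ be the rigid velocity of the body $(\mathrm{Id}+\zeta)\mathcal B$ when its deformation velocity is $w\circ(\mathrm{Id}+\zeta)^{-1}$. Thus $A_{\vartheta+U}(V)=\mathbb A_\zeta(V\circ\Theta^{-1})$ whenever $\zeta=U\circ\Theta^{-1}$ on $S$.

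With $\rho$ running over a basis of $\mathfrak g$, set
$$\Phi=1+\sum_\rho\big(|\nabla u_\rho|+|p_\rho|\big),\qquad[\zeta]=\big\|\,|\nabla\zeta|\,\Phi\,\big\|_{L^2(\mathcal F)} .$$
Note that $[\zeta]\le C\|\nabla\zeta\|_\infty$. The next lemma uses the pull-back method of [10], but keeps track of where the perturbation is located.

**Lemma 3.1.** *For some $\kappa>0$, the map $\zeta\mapsto\mathbb A_\zeta\in L(H^{1/2}(S)^3,\mathfrak g)$ has a bounded holomorphic extension to complex fields with $\|\nabla\zeta\|_\infty<\kappa$. On this ball,*
$$|\mathbb A_\zeta(w)-\mathbb A_0(w)|\le C\,[\zeta]\,\|w\|_{H^{1/2}(S)} .\tag{3.1}$$

*Proof.* Let $D_\zeta u$ and $\operatorname{div}_\zeta u$ be the symmetric part and the trace of $\nabla u\,(I+\nabla\zeta)^{-1}$. On the space $\mathcal H$ of Appendix A, the pulled-back Stokes form is
$$a_\zeta\big((u,p),(u',p')\big)=\int_{\mathcal F}\big(2D_\zeta u:D_\zeta u'-p\operatorname{div}_\zeta u'-p'\operatorname{div}_\zeta u\big)\det(I+\nabla\zeta)\,dx .$$
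Its coefficients are rational in $\nabla\zeta$, and differ from those of $a_0$ by at most $C|\nabla\zeta(x)|$ at each point $x$. By (A1) and a Neumann series, $a_\zeta$ defines an isomorphism $\mathcal H_0\to\mathcal H_0'$ for small $\kappa$. Its inverse is bounded and holomorphic in $\zeta$.

The pull-back of a rigid field $\rho=(\Omega,v)$ is $\rho+\Omega\times\zeta$. Let $U_\rho^\zeta\in\mathcal H$ have this velocity trace and satisfy $a_\zeta(U^\zeta_\rho,\cdot)=0$ on $\mathcal H_0$. Then $z=U^\zeta_\rho-U^0_\rho-(\Omega\times\zeta,0)$ lies in $\mathcal H_0$, and on that space
$$a_\zeta(z,\cdot)=-(a_\zeta-a_0)(U_\rho^0,\cdot)-a_\zeta\big((\Omega\times\zeta,0),\cdot\big).$$
Each term on the right has norm at most $C[\zeta]|\rho|$, even as a functional on $\mathcal H$. Hence $\|U^\zeta_\rho-U^0_\rho\|_{\mathcal H}\le C[\zeta]|\rho|$.

Let $w\mapsto\tilde w\in H$ be a bounded linear extension operator, and define
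$$N_\zeta(\rho,w)=a_\zeta\big(U_\rho^\zeta,(\tilde w,0)\big),\qquad M_\zeta(\rho,\rho')=N_\zeta(\rho,\rho'+\Omega'\times\zeta).$$
The bounds above, with $\|\zeta\|_{H^{1/2}(S)}\le C[\zeta]$, give $\|N_\zeta-N_0\|+\|M_\zeta-M_0\|\le C[\zeta]$. The matrix $M_0$ is positive definite, so $M_\zeta$ has a bounded inverse after decreasing $\kappa$. Since $\mathbb A_\zeta=-M_\zeta^{-1}N_\zeta$, the lemma follows. ∎

### 3.2. Tangential tractions

By (A2), $E(\rho,w)=\int_Sf_\rho\cdot w\,dS$ with $f_\rho\in L^2(S)^3$. Therefore
$$\mathbb A_0(w)=\int_S\mathbb K(x)w(x)\,dS\qquad\text{with }\mathbb K\in L^2\big(S,L(\mathbf R^3,\mathfrak g)\big).$$

**Lemma 3.2.** *There are distinct Lebesgue points $x_1,\dots,x_6$ of $\mathbb K$, and unit vectors $\tau_m$ tangent to $S$ at $x_m$, such that the vectors $\xi_m=\mathbb K(x_m)\tau_m$ form a basis of $\mathfrak g$ and*
$$\int_{\mathcal F\cap B(x_m,r)}\Phi^2\,dx\le Cr^3\qquad\text{for small }r .\tag{3.2}$$

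*Proof.* By (A2), the nontangential maximal function $\Phi^*$ lies in $L^2(S)$. Integrating along the vertical segments of a local graph chart gives
$$\int_{\mathcal F\cap B(x,r)}\Phi^2\le Cr\int_{S\cap B(x,Cr)}(\Phi^*)^2 .$$
So (3.2) holds at every Lebesgue point of $(\Phi^*)^2$.

It remains to show that, for every set $S'\subset S$ of full measure, the vectors $\mathbb K(x)\tau$ with $x\in S'$ and $\tau\in T_xS$ span $\mathfrak g$. The points can then be chosen one at a time.

Suppose they do not. Since $E$ is nondegenerate on $\mathfrak g$, some $\rho\neq0$ has a purely normal traction $f_\rho=q\,\mathbf n$, with $q\in L^2(S)$. For $y\in\mathcal B$, the field $w_y(x)=\nabla_x|x-y|^{-1}$ is an exterior Stokes flow with zero pressure. By Green's formula, $E(w_y,\rho)$ can be computed on a large sphere centered at $y$. There the traction of $w_y$ is a constant multiple of the normal, and $\rho$ has zero flux. Hence
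$$0=E(\rho,w_y)=\int_Sq(x)\,\mathbf n(x)\cdot\nabla_x|x-y|^{-1}\,dS\qquad(y\in\mathcal B).$$
By (A3), $q=0$. Then $E(\rho,\rho)=0$, a contradiction. ∎

### 3.3. Concentrated deformations

A *profile* is a tuple $v=(v_1,\dots,v_n)$ of fields in $C_c^\infty(\mathbf R^2,\mathbf R^2)$, each with zero integral. It defines an $\mathbf R^2$-valued polynomial one-form
$$\beta_v=\sum_i ds_i\int_{\mathbf R^2}v_i\,\det\big(I+\nabla(s\cdot v)\big)\,dy .$$
For $n\ge2$, let $\mathcal P_n$ be the linear span of the scalar forms
$$s_j\,ds_i\quad(1\le i,j\le n)\qquad\text{and}\qquad s_1(s_1\,ds_2-s_2\,ds_1).$$

**Lemma 3.3.** *For every $\beta\in\mathcal P_n$ there is a profile $v$ with $\beta_v=(\beta,0)$.*

*Proof.* Adding profiles with disjoint supports adds their forms, and translating a profile does not change its form. Replacing $v$ by $\lambda v(\cdot/\lambda)$ multiplies $\beta_v$ by $\lambda^3$. Replacing it by $Ov(O^{-1}\cdot)$, with $O\in\mathrm O(2)$, gives $O\beta_v$. So the forms $\beta_v$ make up a vector space, which contains $(\beta,0)$ whenever it contains some $(\beta,\beta')$. Taking linear combinations of the $v_i$ shows that linear substitutions in $s$ are allowed as well.

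Write $\{a,b\}=\partial_1a\,\partial_2b-\partial_2a\,\partial_1b$. Its integral vanishes for compactly supported $a,b$.

For $v_1=(a,0)$ and $v_2=(0,b)$, the first component of $\beta_v$ is
$$ds_1\int a\,\big(1+s_1\partial_1a+s_2\partial_2b+s_1s_2\{a,b\}\big)=s_2\,ds_1\int a\,\partial_2b .$$
Taking $a=\partial_2b\neq0$ gives $s_2\,ds_1$, and substitution gives every $s_j\,ds_i$.

For $v_1=(a,b)$ and $v_2=(c,0)$, the first component is, modulo the forms already obtained,
$$s_1s_2\,ds_1\int a\{c,b\}+s_1^2\,ds_2\int c\{a,b\}=s_1(s_1\,ds_2-s_2\,ds_1)\int c\{a,b\}.$$
Take $a,b$ with zero integral and $c=\{a,b\}\ne0$. ∎

**Theorem 3.4.** *Let $\mathcal Y\subset C(\Sigma)$ be finite, and let $\alpha$ be a $\mathfrak g$-valued one-form with components in $\mathcal P_n$. For small $\delta>0$ there are $\mathcal Y$-orthogonal tuples $\mathcal V^\delta\in X^n$ such that $\alpha_{\mathcal V^\delta}(0)=0$ and*
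$$\delta^{-3}\alpha_{\mathcal V^\delta}\longrightarrow\alpha\qquad(\delta\to0),$$
*uniformly with all derivatives on a fixed neighborhood of $s=0$.*

*Proof.* We regard all fields as functions on physical space, through $\Theta$. Since only their traces matter, we take them supported in the fixed ball. The measure $d\sigma$ becomes a measure on $S$ with continuous density.

**Step 1 (construction).** Write $\alpha=\sum_m\beta^m\xi_m$, with $\xi_m$ from Lemma 3.2. Choose profiles $v^m$ with $\beta_{v^m}=(\beta^m,0)$.

Near $x_m$, use orthonormal coordinates $(y,z)\in\mathbf R^2\times\mathbf R$ centered at $x_m$, with first axis $\tau_m$. In these coordinates $S$ is a graph $z=h(y)$, with $h\in C^1$, $h(0)=0$ and $\nabla h(0)=0$. Fix $\chi\in C_c^\infty(\mathbf R)$ equal to $1$ on $[-1,1]$. Define $\mathcal U=(U_1,\dots,U_n)$ by
$$U_i(y,z)=\delta\,\chi(z/\delta)\,\big(v_i^m(y/\delta),0\big)$$
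near each $x_m$, and by zero elsewhere. For small $\delta$, the factor $\chi(z/\delta)$ equals $1$ on the part of $S$ involved. By (3.2) and the trace inequality,
$$\|\nabla U_i\|_\infty\le C,\qquad[U_i]\le C\delta^{3/2},\qquad\|U_i\|_{H^{1/2}(S)}\le C\delta^{3/2}.\tag{3.3}$$
The profiles have zero integral and the $x_m$ are Lebesgue points of $\mathbb K$. Hence, for $\phi\in\mathcal Y$,
$$\mathbb A_0(U_i)=o(\delta^3),\qquad\int\phi\,U_i\,d\sigma=o(\delta^3),\qquad\int U_i\times U_j\,d\sigma=O(\delta^4).\tag{3.4}$$
By Lemma 3.1, the functions $s\mapsto\delta^{-3}\mathbb A_{s\cdot\mathcal U}(U_i)$ are holomorphic and uniformly bounded on a fixed complex polydisc.

**Step 2 (the limit for real $s$).** Let $s$ be real and small, so that each $\varphi_s=\mathrm{id}+s\cdot v^m$ is a diffeomorphism of $\mathbf R^2$. Put $\varphi(y)=\delta\varphi_s(y/\delta)$. Near $x_m$, the surface $(\mathrm{Id}+s\cdot\mathcal U)S$ is the graph of $h\circ\varphi^{-1}$. It is therefore also the surface $(\mathrm{Id}+\zeta)S$, where near each $x_m$
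$$\zeta(y,z)=\chi(z/\delta)\,\big(0,\;h\circ\varphi^{-1}(y)-h(y)\big).$$
The function $h\circ\varphi^{-1}-h$ is supported in $|y|\le C\delta$. Its gradient is $o(1)$, because $\nabla h$ is continuous and vanishes at $0$. So this function is $o(\delta)$. It follows that $\|\nabla\zeta\|_\infty=o(1)$ and, by (3.2), that $[\zeta]=o(\delta^{3/2})$.

In this second parametrization, the boundary velocity is
$$U_i'(y,z)=\delta\,\chi(z/\delta)\,\big(v_i^m\circ\varphi_s^{-1}(y/\delta),0\big),$$
whose $H^{1/2}$ norm is $O(\delta^{3/2})$. Thus (3.1) gives
$$\mathbb A_{s\cdot\mathcal U}(U_i)=\mathbb A_\zeta(U_i')=\mathbb A_0(U'_i)+o(\delta^3).$$
By the Lebesgue point property and a change of variables,
$$\delta^{-3}\mathbb A_0(U_i')\longrightarrow\sum_m\mathbb K(x_m)\Big(\int v_i^m\det\nabla\varphi_s\,dy,\;0\Big).$$
This is the coefficient of $ds_i$ in $\alpha$. By Step 1 and Vitali's theorem, the convergence is locally uniform on the polydisc.

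**Step 3 (the constraints).** Let $\Lambda(V)$ be the vector formed by $\mathbb A_0(V)$ and the integrals $\int\phi V\,d\sigma$, $\phi\in\mathcal Y$. Fix a finite-dimensional space $\mathcal Z$ of fields that $\Lambda$ maps bijectively onto its range. By (3.4), there are $Z_i\in\mathcal Z$ of norm $o(\delta^3)$ with $\Lambda(U_i+Z_i)=0$. We still have
$$q_{ij}:=\int(U_i+Z_i)\times(U_j+Z_j)\,d\sigma=O(\delta^4).$$

Fix orthonormal functions $\phi_{ij}$ that vanish near the $x_m$, are orthogonal to the components of all elements of $\mathcal Z$, and satisfy $\Lambda(\phi_{ij}e)=0$ for all $e\in\mathbf R^3$. They exist because these are finitely many linear conditions in an infinite-dimensional space. Lemma 2.2 gives fields $W_i$ of norm $O(\delta^2)$ with $\int W_i\times W_j\,d\sigma=-q_{ij}$.

Set $V_i^\delta=U_i+Z_i+W_i$. This tuple is $\mathcal Y$-orthogonal, and $\mathbb A_0(V_i^\delta)=0$.

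Finally, $Y_i=Z_i+W_i$ has norm $O(\delta^2)$ and satisfies $\mathbb A_0(Y_i)=o(\delta^3)$. For $s$ in a smaller polydisc,
$$\mathbb A_{s\cdot\mathcal V^\delta}(V_i^\delta)-\mathbb A_{s\cdot\mathcal U}(U_i)=(\mathbb A_{s\cdot\mathcal V^\delta}-\mathbb A_{s\cdot\mathcal U})(U_i)+(\mathbb A_{s\cdot\mathcal V^\delta}-\mathbb A_0)(Y_i)+\mathbb A_0(Y_i).$$
The first term is $O(\delta^{7/2})$, by Cauchy's estimate in $\zeta$ and (3.3). The second is $O(\delta^{7/2})$ by (3.1). The third is $o(\delta^3)$. So the limit is unchanged, and Cauchy's estimates give convergence of all derivatives. ∎

For synchronized swimming, we treat the second constraint in (1.2) as three more equations. Set
$$X_0=\Big\{V\in X:\int_\Sigma V\,d\sigma=0\Big\},\qquad\mathbf C_\vartheta(V)=\Big(A_\vartheta(V),\int_\Sigma\Theta\times V\,d\sigma\Big)\in\mathbf R^9 .$$
For $\mathcal V\in X^n$, define the bilinear map
$$Q^{\mathcal V}_\vartheta(s,s')=D\mathbf C_\vartheta[s\cdot\mathcal V](s'\cdot\mathcal V),$$
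where $D\mathbf C_\vartheta[U]$ is the derivative with respect to $\vartheta$ in the direction $U$. Its last three components are $\int_\Sigma(s\cdot\mathcal V)\times(s'\cdot\mathcal V)\,d\sigma$. Bilinear maps carry the Euclidean operator norm.

**Corollary 3.5.** *Let $Q:\mathbf R^n\times\mathbf R^n\to\mathbf R^9$ be bilinear, with its last three components antisymmetric. Let $\eta>0$ and $N\ge1$. There is a linear map $c\mapsto\mathcal V^c$ from $\mathbf R^N$ to $X_0^n$ such that $|Q^{\mathcal V^c}_\vartheta-Q|<\eta$ for every unit vector $c$.*

In particular, any $N-1$ homogeneous linear conditions can be imposed on the tuple by choosing the unit vector $c$.

*Proof.* We first reduce to $N=1$. Consider the bilinear map $\sum_{\nu=1}^NQ(s^\nu,s'^\nu)$ on $(\mathbf R^n)^N$. Suppose a tuple $(\mathcal V^\nu)_\nu$ of $nN$ fields realizes it within $\eta$. Then $\mathcal V^c=\sum c_\nu\mathcal V^\nu$ works, because $s\mapsto(c_\nu s)_\nu$ is an isometry when $|c|=1$.

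Suppose the last three components of $Q$ vanish. Apply Theorem 3.4 with $\mathcal Y=\{1\}$ to the form $Q(s,ds)$. The tuple $\delta^{-3/2}\mathcal V^\delta$ works for small $\delta$. By the reduction, the corollary holds for such $Q$ and all $N$.

For general $Q$, Lemma 2.2 gives $\mathcal W\in X_0^n$ such that the last three components of $Q-Q_\vartheta^{\mathcal W}$ vanish. By the previous case, this difference is realized within $\eta$ by a tuple $\mathcal U$ that also satisfies the linear conditions $D\mathbf C_\vartheta[W_j](U_i)=D\mathbf C_\vartheta[U_i](W_j)=0$ for all $i,j$. Then $\mathcal W+\mathcal U$ realizes $Q$ within $\eta$. ∎

## 4. Control Problem

### 4.1. Controllable swimmer signatures

For $n\ge2$, with $\alpha_{\mathcal V}=\sum\alpha_i\,ds_i$, set
$$F=\partial_1\alpha_2-\partial_2\alpha_1+[\alpha_1,\alpha_2],\qquad F'=\partial_1F+[\alpha_1,F].$$
Write $F(0)=(\Omega,v)$ and $F'(0)=(\Omega',v')$, and define
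$$P(\mathcal V)=(\Omega\cdot v)\,|\Omega\times\Omega'|^2 .$$
This is a continuous homogeneous polynomial of degree $14$ on $X^n$.

**Proposition 4.1.** *If $\mathcal V\in\mathcal C_n(\vartheta)$ and $P(\mathcal V)\neq0$, then $\mathcal V$ tracks approximately.*

*Proof.* Let $\mathfrak h\subset\mathfrak g$ be the Lie algebra generated by $F(0)$ and $F'(0)$. Since $\Omega\times\Omega'\ne0$, it projects onto $\mathfrak{so}(3)$. The translations in $\mathfrak h$ then form a rotation-invariant subspace, which is $\{0\}$ or $\mathbf R^3$. In the first case $\mathfrak h\simeq\mathfrak{so}(3)$ generates a compact group of isometries, which fixes a point. This forces $\Omega\cdot v=0$, which is excluded. Hence $\mathfrak h=\mathfrak g$.

System (2.1) is driven by the analytic fields $Z_i(g,s)=(g\alpha_i(s),e_i)$ on $G\times\mathcal S$. We have
$$[Z_1,Z_2]=(gF,0),\qquad[Z_1,[Z_1,Z_2]]=(gF',0).$$
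The bracket of two fields $(ga(s),0)$ and $(gb(s),0)$ is $(g[a(s),b(s)],0)$. So the $Z_i$ are bracket generating at every point $(g,0)$. Every orbit contains such a point, because $\mathcal S$ is connected. By (B3), they are bracket generating everywhere.

Now cut the reference path into short arcs, each contained in a connected open set of diameter less than $\varepsilon$. By (B1), the ends of each arc can be joined inside that set by flows of the $Z_i$. These flows can be run at any speed. ∎

### 4.2. Exact tracking

Let $\alpha$ be a smooth $\mathbf R^d$-valued one-form on an open subset of $\mathbf R^n$. A point $s$ is *good* if $\alpha(s)$ is onto and the distribution $\ker\alpha$ is bracket generating at $s$. Good points form an open set.

We shall solve equations of the form
$$\tilde\alpha(t,s)\,\dot s=b(t,s).\tag{4.1}$$
We always assume that $\tilde\alpha$ is continuous and uniformly Lipschitz in $s$. We also assume that $b$ is measurable in $t$ and Lipschitz in $s$, with a constant that is integrable in $t$.

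The first lemma is a version of the classical stability of controllability under perturbation; compare [9].

**Lemma 4.2.** *Let $O$ be a connected open set of good points of $\alpha$, and let $p,q\in O$. There are a compact set $K\subset O$ and constants $\eta_0,L_0>0$ with the following property. If $I$ is a nondegenerate compact interval and*
$$\sup_{I\times K}|\tilde\alpha-\alpha|\le\eta_0,\qquad\int_I\sup_K|b|\,dt\le\eta_0,$$
*then (4.1) has an absolutely continuous solution $I\to K$ that goes from $p$ to $q$ and has length at most $L_0$.*

*Proof.* The hypotheses are invariant under affine changes of time, so take $I=[0,1]$. Apply (B2) and then (B1) to the compactly supported smooth fields on $O$ tangent to $\ker\alpha$. This gives such fields $Y_1,\dots,Y_k$ for which
$$\Psi(\theta)=e^{\theta_kY_k}\circ\dots\circ e^{\theta_1Y_1}(p)$$
takes the value $q$ at a point where its differential is onto. Restrict $\theta$ to a compact set that $\Psi$ maps homeomorphically onto a closed ball centered at $q$.

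Set $Y_\theta(t,s)=k\theta_jY_j(s)$ for $(j-1)/k\le t<j/k$. Let $K\subset O$ be a compact neighborhood of all the corresponding trajectories from $p$. For small $\eta_0$, the right inverse $\tilde\alpha^+=\tilde\alpha^{\mathsf T}(\tilde\alpha\tilde\alpha^{\mathsf T})^{-1}$ is uniformly bounded on $I\times K$. The solution of
$$\dot s=Y_\theta+\tilde\alpha^+(b-\tilde\alpha Y_\theta),\qquad s(0)=p,$$
satisfies (4.1). Since $\alpha Y_\theta=0$, the last term has $L^1$ norm at most $C\eta_0$.

By Grönwall's inequality, this solution stays within $C\eta_0$ of the unperturbed trajectory. For small $\eta_0$ it therefore remains in $K$ and has bounded length. Its endpoint is continuous in $\theta$ and lies within $C\eta_0$ of $\Psi(\theta)$. By Brouwer's theorem, it equals $q$ for some $\theta$. ∎

The second lemma starts and ends at a point where the form may vanish.

**Lemma 4.3.** *Let $Q:\mathbf R^n\times\mathbf R^n\to\mathbf R^d$ be bilinear, and suppose that $Q(s,ds)$ has a good point. There are $\eta,L>0$ with the following property.*

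*Let $m$ be absolutely continuous and strictly increasing on $[t_-,t_+]$, and set*
$$\mu=m(t_+)-m(t_-),\qquad\omega(t)=\min\{m(t)-m(t_-),\ m(t_+)-m(t)\}.$$
*Assume that, for $|s|\le L\sqrt\mu$,*
$$|\tilde\alpha(t,s)-Q(s,\cdot)|\le\eta\big(|s|+\sqrt{\omega(t)}\big),\qquad|b(t,s)|\le\dot m(t).$$
*Then (4.1) has an absolutely continuous solution with $s(t_-)=s(t_+)=0$ and length at most $L\sqrt\mu$.*

*Proof.* Let $p$ be a good point. By homogeneity the whole ray $\{\lambda p:\lambda>0\}$ is good. Take $K$, $\eta_0\le1$ and $L_0$ from Lemma 4.2, valid both from $p$ to $2p$ and from $2p$ to $p$. Put $\eta=\eta_0/(1+\max_K|s|)$. For $k\ge0$, define $t_k$ and $\lambda_k$ by
$$m(t_k)-m(t_-)=4^{-k}\mu/2,\qquad\lambda_k=2^{-k}\sqrt{2\mu/\eta_0}.$$
Take $L$ large enough that every $\lambda_kK$ lies in the ball of radius $L\sqrt\mu$.

For $k\ge1$, on $I_k=[t_k,t_{k-1}]$ we have $\omega\le\eta_0\lambda_k^2$ and $\int_{I_k}\dot m\le\eta_0\lambda_k^2$. The substitution $s=\lambda_k\hat s$ turns (4.1) into
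$$\lambda_k^{-1}\tilde\alpha(t,\lambda_k\hat s)\,\dot{\hat s}=\lambda_k^{-2}b(t,\lambda_k\hat s).$$
This equation satisfies the hypotheses of Lemma 4.2 with $\alpha=Q(\hat s,d\hat s)$. So there is a solution on $I_k$ from $\lambda_kp$ to $2\lambda_kp=\lambda_{k-1}p$, of length at most $L_0\lambda_k$.

These pieces join into a solution on $(t_-,t_0]$ that tends to $0$ at $t_-$. The symmetric construction, going from $2p$ to $p$ at each scale, gives a solution on $[t_0,t_+)$ from $\lambda_0p$ to $0$. The total length is at most $2L_0\lambda_0$. Hence the path is absolutely continuous on the closed interval, and it suffices to enlarge $L$. ∎

### 4.3. Two model systems

We use variants of the standard chained system and nonholonomic integrator. Both have the form $Q(s,ds)$.

**The model $Q_1$.** On $\mathbf R^8$, with coordinates $(r,y_0,\dots,y_6)$, take the six forms
$$r\,dy_k-y_{k-1}\,dr\qquad(1\le k\le6).$$
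For $r>0$ they are independent. Their kernel is spanned by $\partial_{y_0}$ and $Y=r\partial_r+\sum_{k=1}^6y_{k-1}\partial_{y_k}$. Since $[\partial_{y_{k-1}},Y]=\partial_{y_k}$, every point with $r>0$ is good. This remains true on $\mathbf R^n$, $n>8$, if the forms ignore the additional coordinates.

**The model $Q_2$.** On $\mathbf R^{20}$, with coordinates $(r,x,y_1,\dots,y_9,z_1,\dots,z_9)$, take the nine forms
$$(r\,dz_k-z_k\,dr)+(x\,dy_k-y_k\,dx)\qquad(1\le k\le9).$$
The bilinear map $Q_2$ is antisymmetric. For $r>0$ the forms are independent. Their kernel contains the radial field and the fields
$$Y_0=r\partial_x+\sum_k y_k\partial_{z_k},\qquad Y_k=r\partial_{y_k}-x\partial_{z_k}.$$
Since $[Y_0,Y_k]=-2r\partial_{z_k}$, every point with $r>0$ is good.

## 5. Proofs of the Main Results

### Proof of Theorem 1.1

Put $\xi=\bar g^{-1}\dot{\bar g}\in L^1([0,T],\mathfrak g)$. We look for $\vartheta$ with $\vartheta_t-\bar\vartheta_t\in X_0$ and
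$$\mathbf C_{\vartheta_t}(\partial_t\vartheta_t)=(\xi(t),0)\quad\text{for a.e. }t.\tag{5.1}$$
These conditions give both (1.2) and $g=\bar g$. Let $\eta,L$ be the constants of Lemma 4.3 for $Q_2$. Set $n=20$ and $N=18n+1$.

**Step 1 (choice of the deformations).** For each $t_*\in[0,T]$, Corollary 3.5 at $\bar\vartheta_{t_*}$, with tolerance $\eta/2$, gives tuples $\mathcal V^c$, $c\in\mathbf R^N$. These are uniformly bounded for $|c|=1$. By continuity, there is a ball $\mathcal O\subset\mathcal D$ centered at $\bar\vartheta_{t_*}$ on which $\mathbf C$ and $D\mathbf C$ are bounded and
$$|Q_{\vartheta}^{\mathcal V^c}-Q_2|\le\eta\qquad(\vartheta\in\mathcal O,\ |c|=1).\tag{5.2}$$
Let $J$ be a relatively open interval around $t_*$ on which $\bar\vartheta_t$ stays in the concentric ball of half the radius.

Finitely many such intervals cover $[0,T]$. Let $X_*\subset X_0$ be the span of all the corresponding fields. It depends only on $\bar\vartheta$. Let $\Gamma\ge1$ bound $\mathbf C$ and $D\mathbf C$ on the selected balls, as well as the norms of the maps $s\mapsto s\cdot\mathcal V^c$ for $|c|=1$. Define
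$$m(t)=\Gamma\int_0^t\big(1+|\xi|+\|\partial_t\bar\vartheta\|\big).$$

**Step 2 (tracking on a short interval).** Let $[t_-,t_+]$ be an interval on which $m$ increases by $\mu$. If $\mu$ is below a threshold depending only on the cover, this interval lies in one of the $J$. In the corresponding family, choose a unit vector $c$ such that $\mathcal V=\mathcal V^c$ satisfies the $18n$ linear conditions
$$\mathbf C_{\bar\vartheta_{t_-}}(V_i)=\mathbf C_{\bar\vartheta_{t_+}}(V_i)=0\qquad(1\le i\le n).$$
For $\vartheta_t=\bar\vartheta_t+s(t)\cdot\mathcal V$, equation (5.1) takes the form (4.1), with
$$\tilde\alpha(t,s)s'=\mathbf C_{\bar\vartheta_t+s\cdot\mathcal V}(s'\cdot\mathcal V),\qquad b(t,s)=(\xi(t),0)-\mathbf C_{\bar\vartheta_t+s\cdot\mathcal V}(\partial_t\bar\vartheta_t).$$
After lowering the threshold, $\bar\vartheta_t+s\cdot\mathcal V\in\mathcal O$ for $|s|\le L\sqrt\mu$. Then $|b|\le\dot m$, and (5.2) gives
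$$|\tilde\alpha(t,s)-\tilde\alpha(t,0)-Q_2(s,\cdot)|\le\eta|s| .$$
Moreover, $\tilde\alpha(t,0)$ vanishes at $t_-$ and $t_+$. Hence, provided $\Gamma\sqrt\mu\le\eta$,
$$|\tilde\alpha(t,0)|\le\Gamma\,\omega(t)\le\eta\sqrt{\omega(t)} .$$
Lemma 4.3 now yields a solution of (5.1) on $[t_-,t_+]$. The difference $\vartheta-\bar\vartheta$ vanishes at both ends and has length at most $\Gamma L\sqrt\mu$.

**Step 3 (concatenation).** Choose $c_0>0$ below the threshold and such that $\Gamma L\sqrt{c_0}<1$. Divide $[0,T]$ into $k=\lceil m(T)/(c_0\varepsilon^2)\rceil$ intervals, on each of which $m$ increases by $\mu=m(T)/k$. Concatenating the solutions of Step 2 proves assertions 1 and 2. The total length of $\vartheta-\bar\vartheta$ is at most
$$k\,\Gamma L\sqrt\mu=\Gamma L\sqrt{k\,m(T)}\le C/\varepsilon ,$$
which proves assertion 3. ∎

**Remark 5.1.** The rate $1/\varepsilon$ is optimal unless $\bar\vartheta$ itself produces $\bar g$. Indeed, in that case there is a time $t$ with $\int_0^t(\xi-A_{\bar\vartheta}(\partial_t\bar\vartheta))\ne0$. For any $\vartheta$ that produces $\bar g$,
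$$\xi-A_{\bar\vartheta}(\partial_t\bar\vartheta)=(A_\vartheta-A_{\bar\vartheta})(\partial_t\vartheta)+A_{\bar\vartheta}(\partial_t\vartheta-\partial_t\bar\vartheta).$$
Suppose $\sup_t\|\vartheta_t-\bar\vartheta_t\|<\varepsilon$, with $\varepsilon$ small. The integral of the first term is at most $C\varepsilon\int\|\partial_t\vartheta\|$. That of the second is $O(\varepsilon)$, by integration by parts. So $\int\|\partial_t\vartheta\|\ge c/\varepsilon$.

**Remark 5.2.** At the unit sphere, one has [17]
$$A_0(V)=-\Big(\frac3{8\pi}\int_\Sigma x\times V\,d\sigma,\ \frac1{4\pi}\int_\Sigma V\,d\sigma\Big).$$
If $\vartheta\in\mathcal A$ and $\vartheta_0=0$, the constraints (1.2) therefore give $|\xi(t)|\le C\|\vartheta_t\|\,\|\partial_t\vartheta_t\|$ for small $t$. Hence $\int_0^t|\xi|\le Ct\int_0^t\|\partial_t\vartheta\|^2$. So no control in $W^{1,2}$ can produce a constant nonzero velocity starting from the sphere.

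### Proof of Theorem 1.2

Let $n\ge2$, and set $\gamma=(e_1,e_1)$ and $\gamma'=(e_2,0)$ in $\mathfrak g$. Given a finite set $\mathcal Y$, apply Theorem 3.4 to
$$\alpha=\gamma\,s_1\,ds_2+\tfrac13\gamma'\,s_1(s_1\,ds_2-s_2\,ds_1),\qquad d\alpha=(\gamma+s_1\gamma')\,ds_1\wedge ds_2 .$$
For $\mathcal V^\delta$, the commutator terms in $F$ and $F'$ are $O(\delta^6)$. So $\delta^{-3}F(0)\to\gamma$ and $\delta^{-3}F'(0)\to\gamma'$, which gives $P(\mathcal V^\delta)\ne0$ for small $\delta$. By Lemma 2.1, the set $\{P\ne0\}$ is open and dense in $\mathcal C_n(\vartheta)$. Proposition 4.1 applies to all its elements.

For $n=1$, the solution of (2.1) is a function of $s(t)$ and the initial data. So $s(T)=s(0)$ forces $g(T)=g(0)$, which is the scallop theorem. ∎

### Proof of Theorem 1.3

**Assertion 1.** By analyticity, $\alpha=\alpha_{\mathcal V}$ has its maximal rank on an open dense subset of $\mathcal S$. We show that no point $s_0$ of this subset lies in $\mathcal T(\mathcal V)$.

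If the rank is less than $6$, take a constant $\xi$ outside the range of $\alpha(s_0)$. It lies outside the range of $\alpha(s)$ for all nearby $s$, so $\bar g(t)=e^{t\xi}$ cannot be followed.

If the rank is $6$, then $\ker\alpha$ has dimension at most one. Near $s_0$ there is therefore a smooth function $\psi$, with $d\psi(s_0)\ne0$, whose differential vanishes on $\ker\alpha$. Write $d\psi=\ell(s)\alpha$, where $\ell$ is continuous with values in $\mathfrak g^*$. Take a constant $\xi$ with $\ell(s_0)\xi>0$. Along any solution of $\alpha(s)\dot s=\xi$ that stays near $s_0$, the function $\psi$ is strictly increasing. So $s(T)\neq s_0$.

**Assertion 2.** Every good point $s_0$ of $\alpha_{\mathcal V}$ lies in $\mathcal T(\mathcal V)$. To see this, use Lemma 4.2 with $p=q=s_0$, a small ball $O$, $\tilde\alpha=\alpha_{\mathcal V}$ and $b=\xi$, on successive intervals where $\int|\xi|\le\eta_0$.

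Let $\mathcal G\subset X^n$ be the set of tuples for which $\alpha_{\mathcal V}$ has a good point in $\mathcal S$. For each choice of seven columns of the $6\times n$ matrix $\alpha_{\mathcal V}(s)$, their signed maximal minors define an analytic vector field on $\mathcal S$. These fields span the kernel where the rank is $6$, and they all vanish elsewhere. So $s$ is good if and only if some determinant of $n$ iterated brackets of these fields is nonzero at $s$.

These determinants are analytic on the connected set $\mathcal S$. Hence the good points are open and dense when $\mathcal V\in\mathcal G$. Moreover, $\mathcal V\in\mathcal G$ exactly when some Taylor coefficient at $0$ of one of the determinants is nonzero. All terms of such a coefficient contain the same number of factors $\alpha_i$ and the same total number of derivatives. It is thus a homogeneous polynomial in $\mathcal V$, and $\mathcal G$ is of polynomial type.

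The form $Q_1(s,ds)$ has good points arbitrarily close to $0$. Applying Theorem 3.4 to it gives $\mathcal Y$-orthogonal tuples $\mathcal V^\delta\in\mathcal G$ for every finite $\mathcal Y$. Lemma 2.1 concludes.

**Assertion 3.** Take these tuples with $\mathcal Y$ consisting of $1$ and the components of $\Theta$. Then $\mathcal V=\delta^{-3/2}\mathcal V^\delta$ lies in $\mathcal G\cap\mathcal C_n(\vartheta)$ and satisfies $\alpha_{\mathcal V}(0)=0$. The derivative of $\alpha_{\mathcal V}$ at $0$ tends to $Q_1$ as $\delta\to0$.

Let $\eta$ be given by Lemma 4.3 for $Q_1$. For a fixed small $\delta$, we have
$$|\alpha_{\mathcal V}(s)-Q_1(s,\cdot)|\le\eta|s|\qquad\text{near }s=0 .$$
Apply Lemma 4.3 with $b=\xi$ and $\dot m=1+|\xi|$ on the intervals of a sufficiently fine subdivision of $[0,T]$. This gives $0\in\mathcal T(\mathcal V)$. ∎

## 6. Conclusion

A Stokes swimmer can follow any absolutely continuous trajectory exactly while its shape stays uniformly close to any allowable stroke. For every shape at rest, the least number of elementary deformations needed for approximate tracking is two. The least number that allows exact tracking by small strokes about a dense set of shapes of the family is eight.

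Theorem 1.3 does not decide whether a specially designed family of fewer than eight deformations can track exactly about some point of the exceptional nowhere dense set. As in [10], we have not required the deformations to preserve volume.

## Appendix A. Function spaces and the Stokes problem

The space $C_0^1(\mathbf R^3)$ consists of the $C^1$ functions that tend to zero at infinity together with their gradient. Let
$$H=\{u\in L^6(\mathcal F)^3:\nabla u\in L^2(\mathcal F)\},$$
normed by $\|\nabla u\|_{L^2}$. This is the weighted space $W^1_0(\mathcal F)^3$ of [8, 10]. The trace map $H\to H^{1/2}(S)^3$ is bounded and onto. Set $\mathcal H=H\times L^2(\mathcal F)$, and let $\mathcal H_0$ be the subspace of pairs whose velocity has zero trace.

The following results apply because $\mathcal B$ is a bounded $C^1$ domain with connected boundary.

**(A1)** (Girault and Sequeira [8].) The exterior Stokes problem has a unique solution in $\mathcal H$ for any force in the dual of the zero-trace subspace of $H$, any divergence in $L^2(\mathcal F)$, and any boundary value in $H^{1/2}(S)^3$. The solution depends continuously on the data. In particular, $a_0$ defines an isomorphism $\mathcal H_0\to\mathcal H_0'$.

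**(A2)** (Fabes, Kenig and Verchota [6]; see also [13].) If $w\in H^1(S)^3$ has zero flux through $S$, then $(u_w,p_w)$ is the Stokes single layer potential of a density in $L^2(S)^3$. The nontangential maximal functions of $\nabla u_w$ and $p_w$ belong to $L^2(S)$, and the traction is an $L^2$ function. This applies to every rigid field $w$.

**(A3)** (Fabes, Jodeit and Rivière [5]; Verchota [19].) The interior nontangential trace of the harmonic double layer potential is an invertible operator on $L^2(S)$. In particular, a density in $L^2(S)$ whose double layer potential vanishes in $\mathcal B$ is zero.

## Appendix B. Results from geometric control

These statements can be found in [1, Chapters 5 and 8]. Consider a family of smooth vector fields on a connected manifold, with flows run in either time direction.

**(B1)** (Rashevsky–Chow.) If the family is bracket generating everywhere, any two points are joined by a finite concatenation of its flows.

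**(B2)** (Krener.) Under the same hypothesis, from any point there is a finite composition of flows whose endpoint, as a function of the times, has a surjective differential somewhere.

**(B3)** (Nagano.) If the fields are analytic, the Lie algebra they generate spans the tangent space to the orbit at each point. Its rank is therefore constant along orbits.
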